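\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{\mathopen{|\!|\!|}#1\mathclose{|\!|\!|}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\newtheorem{assumptions}[defn]{Assumptions}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}

\title{Third differences of rough SDEs and the rough Feynman--Kac formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bugini, Friz and Stannat showed that the rough Kolmogorov backward equation has a unique regular solution, represented by a Feynman--Kac formula over a rough SDE. Their proof rests on a theory of differentiability of rough SDEs in a parameter. We give a short proof in which the rough SDE is never differentiated. We estimate one third difference, formed from four solutions, and obtain the time regularity from the same estimate by treating $|t-s|^\alpha$ as an extra space variable. No variational equation is solved and no rough It\^o formula is used. We also correct the time exponent in the original statement for data less regular than $C^3_b$.
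\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Consider the terminal value problem
\begin{equation}\label{eq:RPDE}
 -du_t=L_tu_t\,dt+\Gamma_tu_t\,d\bW_t\quad\text{on }[0,T]\times\R^d,\qquad u_T=g,
\end{equation}
where $\bW$ is a weakly geometric $\alpha$-H\"older rough path, $\alpha\in(\frac13,\frac12]$, and
\[
 L_tf=\tfrac12\operatorname{tr}(\sigma_t\sigma_t^\top D^2f)+b_t\cdot Df+c_tf,\qquad
 (\Gamma_t)_\mu f=(\beta_t)_\mu\cdot Df+(\gamma_t)_\mu f\quad(\mu=1,\dots,n).
\]
No ellipticity is assumed. Given a Brownian motion $B$, let $X=X^{s,x}$ and $I=I^{s,x}$ be defined for $t\in[s,T]$ by
\begin{equation}\label{eq:XI}
\begin{aligned}
 X_t&=x+\int_s^tb_r(X_r)\,dr+\int_s^t\sigma_r(X_r)\,dB_r+\int_s^t\beta_r(X_r)\,d\bW_r,\\
 I_t&=\int_s^tc_r(X_r)\,dr+\int_s^t\gamma_r(X_r)\,d\bW_r .
\end{aligned}
\end{equation}
The first line is a rough stochastic differential equation (rough SDE) in the sense of \cite{FHL21}. Put
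\begin{equation}\label{eq:P}
 P_{s,t}f(x):=\E\big(f(X^{s,x}_t)\,e^{I^{s,x}_t}\big).
\end{equation}
The main theorem of Bugini, Friz and Stannat \cite[Theorem 4.5]{BFS24} says that $u_s=P_{s,T}g$ is the unique regular solution of \eqref{eq:RPDE}. It requires $b,\sigma,c,g\in C^\lambda_b$ for some $\lambda\in(\frac1\alpha,3]$, and $\beta,\gamma$ controlled in time with between four and five derivatives in space.

The purpose of this paper is a short proof of that theorem, stated below as Theorem~\ref{thm:main}. Two points of the printed statement cannot hold as written; Remark~\ref{rmk:corrections} gives counterexamples. First, $t\mapsto u_t\in C^2_b$ is H\"older continuous with exponent $(\lambda-2)\alpha$, which is the claimed exponent $\alpha$ only when $\lambda=3$. Second, uniqueness needs a growth restriction. We prove it in a class containing the one treated in \cite{BFS24}. \medskip

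\textbf{Why third differences? } The hard part is to bound $P_{s,t}$ on $C^\lambda_b$. Since $2<\lambda\le3$, it is enough to show that third differences with step $h$ are of order $|h|^\lambda$. Start four solutions at $x,x+h,x+2h,x+3h$, and let $A_1,A_2,A_3$ be their displacements from the first one. The third difference of the solution is $A_3-3A_2+3A_1$. Expand the coefficients to second order around the first solution. The linear terms give a linear equation for this third difference. The quadratic terms cancel to leading order, because $A_j\approx jA_1$ and $3^2-3\cdot2^2+3\cdot1^2=0$. A single a priori bound for linear equations then gives the estimate. That bound is only applied to linear combinations of processes which already exist, so no new equation has to be solved.

The behaviour in time comes from the same estimate. We join $f$ to $P_{s,t}f$ by a function $\psi(x,\tau)$, with $\tau$ running from $0$ to $|t-s|^\alpha$, and show that $\psi$ is $C^\lambda_b$ jointly in $(x,\tau)$. Taylor's formula in $\tau$, to orders zero, one and two, gives the three expansions required of a regular solution. \medskip

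\textbf{What is taken as known? } From \cite{FHL21} we quote the rough stochastic integral, the well-posedness of rough SDEs with bounded coefficients, and a John--Nirenberg inequality. These are the results which give a meaning to \eqref{eq:P}, and none of them concerns smoothness in the initial point. We also quote the classical description of H\"older spaces by differences. No result of \cite{BFS24} is used. \medskip

\textbf{Earlier work on rough PDEs. } Second order equations with rough transport noise were solved by flow transformations in \cite{CF09}. A Feynman--Kac theory was developed in \cite{DFS17} for time-independent and smoother coefficients; see also \cite[Chapter 12]{FH20}. The theorem considered here is due to \cite{BFS24}, and it is applied to forward equations in \cite{BFS25,BFLZ25}. A recent treatment of the pure transport case, by means of controlled fields, is in \cite{DFJS26}.

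The proof in \cite{BFS24} constructs the first and second derivatives of $X^{s,x}$ and $I^{s,x}$, and shows that they are continuous in $(s,x)$. For this it extends Krylov's $\mathscr L$-calculus \cite{Kry80} to controlled processes and relies on the existence and stability theory for linear rough SDEs in \cite{BCN24}. It also uses a rough It\^o formula, uniqueness in law, and joint measurability of the solution map. We need none of these. The general theorems on parameter dependence in \cite{BFS24} are of independent interest and are not reproved here.

Several of our ingredients are borrowed.
\begin{itemize}
\item The overall plan, to combine the Markov property with a short-time expansion, is that of \cite{DFS17,BFS24}. The telescoping sum for uniqueness is the usual argument from stability and consistency; compare \cite{Dav08}.
\item Lemmas~\ref{lem:algebra} and~\ref{lem:linear} are versions of estimates in \cite{FHL21,BCN24}; we include their short proofs. Linearizing a difference of solutions by the mean value theorem is classical \cite{Kry80} and is also done in \cite{BFS24}.
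\item For It\^o equations, moment bounds on differences of several solutions appear in the theory of stochastic flows \cite{Kun90} and in proofs of semiconcavity of value functions \cite{YZ99}.
\end{itemize}

\textbf{Outline of the paper. } Section~\ref{sec:toolbox} fixes the norms and states the quoted results. Section~\ref{sec:differences} proves the estimate on third differences. Section~\ref{sec:RPDE} states and proves the main theorem; the two properties of $P_{s,t}$ on which it rests are established in Sections~\ref{sec:regularity} and~\ref{sec:markov}. \medskip

\textbf{Notation. } For $\kappa=k+\theta$ with $k\in\mathbb N_0$ and $\theta\in(0,1]$, let $|f|_\kappa=\sum_{j\le k}|D^jf|_\infty+[D^kf]_\theta$, where $[\cdot]_\theta$ is the H\"older seminorm, and let $C^\kappa_b$ be the corresponding space. Thus functions in $C^3_b$ have a Lipschitz second derivative. This is the convention of \cite{FHL21}, and it is the sense in which $C^\lambda_b$-regularity is proved in \cite[Proposition 4.8]{BFS24}. We write $\mathcal B([0,T];E)$ for the bounded maps into $E$. A function is in $C^{0,2}$ (in $C^{0,2}_b$) if it and its first two space derivatives are jointly continuous (and bounded). Increments are $\delta Y_{s,t}=Y_t-Y_s$, the norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and repeated Greek indices are summed. Constants in $\lesssim$ may depend on $p$, $T$, the dimensions, the exponents and the bounds on the coefficients and on $\bW$. They never depend on times, initial points or step sizes.

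\section{A toolbox for rough SDEs}\label{sec:toolbox}

Let $B$ be an $m$-dimensional $\{\F_t\}$-Brownian motion on a complete filtered probability space. Write $\E_s=\E(\,\cdot\mid\F_s)$ and $\|\xi|\F_s\|_p=(\E_s|\xi|^p)^{1/p}$. Let $\bW=(W,\WW)$ be a weakly geometric $\alpha$-H\"older rough path in $\R^n$, that is, $|\delta W_{s,t}|\lesssim|t-s|^\alpha$, $|\WW_{s,t}|\lesssim|t-s|^{2\alpha}$, and
\begin{equation}\label{eq:geometric}
 \WW^{\mu\nu}_{s,t}-\WW^{\mu\nu}_{s,r}-\WW^{\mu\nu}_{r,t}=\delta W^\mu_{s,r}\delta W^\nu_{r,t},\qquad
 \WW^{\mu\nu}_{s,t}+\WW^{\nu\mu}_{s,t}=\delta W^\mu_{s,t}\delta W^\nu_{s,t}.
\end{equation}
Throughout the paper $\alpha\in(\frac13,\frac12]$ and
\begin{equation}\label{eq:exponents}
 \tfrac1\alpha<\lambda\le3,\qquad 2+\tfrac1\alpha<\kappa\le5,\qquad \tfrac{1-\alpha}2<\rho\le\alpha .
\end{equation}
We can then fix $\eps$ with
\[
 1-2\alpha<\eps<\min\{(\lambda-2)\alpha,\ (\kappa-4)\alpha,\ 2\rho-\alpha\}.
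\]
In particular $0<\eps<\rho\le\alpha$ and $2\alpha+\eps>1$.

\begin{defn}
A pair $(F,F')$ of deterministic time-dependent functions is a \emph{controlled vector field} in $\mathscr D^{2\rho}_WC^\kappa_b$ if $\sup_t(|F_t|_\kappa+|F'_t|_{\kappa-1})<\infty$ and, with $R^F_{s,t}=\delta F_{s,t}-F'_s\delta W_{s,t}$,
\[
 |D^j\delta F_{s,t}|_\infty\lesssim|t-s|^\rho\quad(j\le4),\qquad
 |D^j\delta F'_{s,t}|_\infty\lesssim|t-s|^\rho,\quad |D^jR^F_{s,t}|_\infty\lesssim|t-s|^{2\rho}\quad(j\le3).
\]
\end{defn}

\begin{defn}
A \emph{controlled process} is a pair $Y=(Y,Y')$ of progressively measurable processes with remainder $R^Y_{s,t}=\delta Y_{s,t}-Y'_s\delta W_{s,t}$, measured for $p\in[2,\infty)$ and $q\in\{p,\infty\}$ by
\begin{align*}
 [Y]_{p,q}&=\sup_t\|Y'_t\|_q+\sup_{s<t}\Big(\frac{\|\|\delta Y_{s,t}|\F_s\|_p\|_q}{|t-s|^\alpha}
 +\frac{\|\|\delta Y'_{s,t}|\F_s\|_p\|_q}{|t-s|^\eps}+\frac{\|\E_sR^Y_{s,t}\|_q}{|t-s|^{\alpha+\eps}}\Big),\\
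 \tn{Y}_{p,q}&=\sup_t\|Y_t\|_q+[Y]_{p,q}.
\end{align*}
An \emph{integrand} is a triple $a=(a^1,a^2,a^3)$ of two progressively measurable processes and a controlled process. We set $\tn a_{p,q}=\sup_t\|a^1_t\|_q+\sup_t\|a^2_t\|_q+\tn{a^3}_{p,q}$. We omit $q$ when $q=p$, and add a subscript $J$ when times are restricted to an interval $J$.
\end{defn}

Identities between controlled processes are identities between pairs. A product has derivative $(YZ)'=Y'Z+YZ'$, and an integrand is multiplied by a controlled process componentwise. The next result is an application of the stochastic sewing lemma \cite{Le20}. Results of \cite{FHL21} are numbered as they are cited in \cite{BFS24}.

\begin{prop}[{\cite[Theorem 3.5]{FHL21}}]\label{prop:integral}
If $\tn Y_p<\infty$, the Riemann sums of $Y_s\delta W_{s,t}+Y'_s\WW_{s,t}$ converge in probability to a continuous adapted process $\int Y\,d\bW$. The error $\Lambda_{s,t}=\int_s^tY\,d\bW-Y_s\delta W_{s,t}-Y'_s\WW_{s,t}$ satisfies
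\[
 \|\Lambda_{s,t}\|_p\lesssim\tn Y_{p;[s,t]}|t-s|^{2\alpha},\qquad
 \|\E_s\Lambda_{s,t}\|_p\lesssim\tn Y_{p;[s,t]}|t-s|^{2\alpha+\eps}.
\]
\end{prop}

Here $Y'\WW=Y'_{\nu\mu}\WW^{\mu\nu}$ when $Y'_{\nu\mu}$ is the derivative of $Y_\nu$ with respect to $W^\mu$. For an integrand $a$, let $\I(a)$ be the controlled process
\[
 \I(a)=\Big(\int a^1\,dr+\int a^2\,dB+\int a^3\,d\bW,\ a^3\Big),
\]
with integrals starting at the initial time. By Proposition~\ref{prop:integral} and the Burkholder--Davis--Gundy inequality, for $s<t$ in $J$,
\begin{gather*}
 \|\delta\I(a)_{s,t}\|_p\lesssim|t-s|^\alpha\sup_{r\in J}\|a_r\|_p+|t-s|^{2\alpha}\tn a_{p;J},\\
 \|\delta\I(a)'_{s,t}\|_p\le|t-s|^\alpha\tn a_{p;J},\qquad \|\E_sR^{\I(a)}_{s,t}\|_p\lesssim|t-s|^{2\alpha}\tn a_{p;J}.
\end{gather*}
Therefore
\begin{equation}\label{eq:I}
 [\I(a)]_{p;J}\lesssim\sup_{r\in J}\|a_r\|_p+|J|^{\alpha-\eps}\tn a_{p;J},\qquad\text{and}\qquad \tn{\I(a)}_p\lesssim\tn a_p .
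\end{equation}

In this section and the next we fix coefficients $V=(\bar b,\bar\sigma,\bar\beta)$ on $\R^N$ with
\begin{equation}\label{eq:V}
 \bar b,\bar\sigma\in C^0([0,T];C^2_b)\cap\mathcal B([0,T];C^\lambda_b),\qquad(\bar\beta,\bar\beta')\in\mathscr D^{2\rho}_WC^\kappa_b .
\end{equation}
If $Y$ is a controlled process and $(F,F')=(D^j\bar\beta,D^j\bar\beta')$ with $j\le3$, then $F(Y)$ denotes the controlled process $(F_t(Y_t),\,DF_t(Y_t)Y'_t+F'_t(Y_t))$. For $j\le2$, $D^jV(Y)$ is the integrand $(D^j\bar b(Y),D^j\bar\sigma(Y),D^j\bar\beta(Y))$.

\begin{lemma}\label{lem:algebra}
The following hold on every subinterval of $[0,T]$, with uniform constants.
\begin{enumerate}
\item If $Y$ is a controlled process or an integrand and $Z$ is a controlled process, then
\[
 \tn{YZ}_p\lesssim\tn Y_{2p}\tn Z_{2p},\qquad\tn{YZ}_p\lesssim\tn Y_{p,\infty}\tn Z_p .
\]
\item If $[Y]_{p,\infty}\le M$, then $\tn{D^j\bar\beta(Y)}_{p,\infty}\lesssim_M1$ for $j\le3$.
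\end{enumerate}
\end{lemma}

\begin{proof}
\textit{1.} Use $\delta(YZ)_{s,t}=Y_t\delta Z_{s,t}+\delta Y_{s,t}Z_s$, the same identity for $Y'Z$ and $YZ'$, and
\[
 \E_sR^{YZ}_{s,t}=Y_s\,\E_sR^Z_{s,t}+(\E_sR^Y_{s,t})Z_s+\E_s(\delta Y_{s,t}\delta Z_{s,t}).
\]
The first bound is H\"older's inequality. For the second, condition on $\F_s$: both $\|\delta Y_{s,t}Z_s\|_p$ and $\|\E_s(\delta Y_{s,t}\delta Z_{s,t})\|_p$ are at most $\|\|\delta Y_{s,t}|\F_s\|_p\|_\infty$ times $\|Z_s\|_p$ and $\|\delta Z_{s,t}\|_p$, respectively. The terms with $\delta Y'$ are treated in the same way.

\textit{2.} Let $(F,F')=(D^j\bar\beta,D^j\bar\beta')$. By the choice of $\eps$, the bounded functions $DF$ and $F'$ are $\eps/\alpha$-H\"older in space and $\eps$-H\"older in time. Also $|R^F_{s,t}|_\infty\lesssim|t-s|^{\alpha+\eps}$, so that $|\delta F_{s,t}|_\infty\lesssim|t-s|^\alpha$. Since $Y'$ is bounded, $F(Y)$ and $F(Y)'$ are bounded, and
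\[
 |\delta F(Y)_{s,t}|\lesssim|t-s|^\alpha+|\delta Y_{s,t}|,\qquad
 |\delta F(Y)'_{s,t}|\lesssim_M|t-s|^\eps+|\delta Y_{s,t}|^{\eps/\alpha}+|\delta Y'_{s,t}|.
\]
Moreover
\[
 R^{F(Y)}_{s,t}=\big(F_t(Y_t)-F_t(Y_s)-DF_t(Y_s)\delta Y_{s,t}\big)+D\delta F_{s,t}(Y_s)\delta Y_{s,t}+DF_s(Y_s)R^Y_{s,t}+R^F_{s,t}(Y_s),
\]
where the first bracket is $\lesssim|\delta Y_{s,t}|^{1+\eps/\alpha}$. It remains to take conditional norms and expectations, noting that $1+\eps/\alpha\le p$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.6 and Proposition 4.5]{FHL21}}]\label{thm:FHL}
Let $s\in[0,T]$ and let $\zeta$ be $\F_s$-measurable with finite moments of all orders. There is a unique continuous controlled process $Z=Z^{s,\zeta}$ on $[s,T]$ such that $[Z]_{p,\infty}<\infty$ for all $p$ and
\[
 Z=\zeta+\I(V(Z)).
\]
Moreover $[Z]_{p,\infty}\lesssim1$, uniformly in $s$ and $\zeta$.
\end{thm}

\begin{prop}[John--Nirenberg inequality, {\cite[Proposition 2.7]{FHL21}}; see also \cite{Le22}]
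Let $Y$ be continuous and adapted on $[s,t]$, with $\E_r|\delta Y_{r,r'}|\le M|r'-r|^\alpha$ for all $r\le r'$. There is a constant $C$, depending only on $\alpha$ and the dimension, such that $\E\exp(q|\delta Y_{s,t}|)\le C\exp\big(C(qM)^{1/\alpha}|t-s|\big)$ for all $q>0$.
\end{prop}

We apply this to $Z^{s,\zeta}$ with $q|t-s|^{-\alpha}$ in place of $q$, and obtain
\begin{equation}\label{eq:exp}
 \E\exp\big(q\,|t-s|^{-\alpha}|\delta Z^{s,\zeta}_{s,t}|\big)\lesssim_q1\qquad\text{for all }q>0 .
\end{equation}
Finally, let $\Delta_h^3\psi(z)=\psi(z+3h)-3\psi(z+2h)+3\psi(z+h)-\psi(z)$.

\begin{prop}\label{prop:zygmund}
Let $\psi$ be a continuous function on a Euclidean space with $|\psi|_\infty\le M$ and $|\Delta^3_h\psi|_\infty\le M|h|^\lambda$ for $|h|\le1$. Then $|\psi|_\lambda\lesssim M$.
\end{prop}

\begin{proof}
For $2<\lambda<3$ this is classical \cite[Theorems 2.5.7 and 2.5.12]{Tri83}. For $\lambda=3$, every mollification $\tilde\psi$ satisfies the same hypotheses, so $|D^3\tilde\psi(z)h^{\otimes3}|\le M|h|^3$. Polarization gives $|D^3\tilde\psi|_\infty\lesssim M$, hence $|\tilde\psi|_3\lesssim M$, and we conclude by Arzel\`a--Ascoli.
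\end{proof}

\section{Differences of solutions to rough SDEs}\label{sec:differences}

All processes in this section live on an interval $[s,T]$. If a controlled process or an integrand $Y$ depends on a step $h$, we write $Y=O(|h|^k)$ when $\tn Y_p\lesssim|h|^k$ for every $p\in[2,\infty)$. These orders add under multiplication, by Lemma~\ref{lem:algebra}, and are preserved by $\I$, by \eqref{eq:I}.

\subsection{An a priori bound for linear rough SDEs}

\begin{lemma}\label{lem:linear}
Let $K$ be an integrand with $\tn K_{p,\infty}\le M$. If $\tn Y_p$ and $\tn\Phi_p$ are finite and $Y=\Phi+\I(KY)$, then $\tn Y_p\lesssim_M\tn\Phi_p$.
\end{lemma}

\begin{proof}
Let $J$ be an interval with left endpoint $t_0$. By \eqref{eq:I} and the second product bound,
\[
 [Y]_{p;J}\lesssim_M\tn\Phi_p+\sup_{t\in J}\|Y_t\|_p+|J|^{\alpha-\eps}\tn Y_{p;J},\qquad\text{while}\qquad
 \sup_{t\in J}\|Y_t\|_p\le\|Y_{t_0}\|_p+|J|^\alpha\tn Y_{p;J}.
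\]
Hence there is $\ell_0>0$, independent of $Y$ and $\Phi$, such that
\[
 \tn Y_{p;J}\lesssim_M\tn\Phi_p+\|Y_{t_0}\|_p\qquad\text{whenever }|J|\le\ell_0 .
\]
Starting from $Y_s=\Phi_s$ and iterating at most $\lceil T/\ell_0\rceil$ times gives $\sup_t\|Y_t\|_p\lesssim_M\tn\Phi_p$. So $\tn Y_{p;J}\lesssim_M\tn\Phi_p$ for every $J$ with $|J|\le\ell_0$. Increments and remainders over longer intervals are bounded by $\sup_t(\|Y_t\|_p+\|Y'_t\|_p)$.
\end{proof}

\subsection{First differences for rough SDEs}

\begin{lemma}\label{lem:taylor}
Let $Z=Z^{s,\zeta}$, $\tilde Z=Z^{s,\tilde\zeta}$ and $A=\tilde Z-Z$. Then
\begin{equation}\label{eq:lip}
 \tn A_p\lesssim\|\tilde\zeta-\zeta\|_p .
\end{equation}
If $\tilde\zeta-\zeta=h$ is deterministic and $|h|\le3$, then
\begin{equation}\label{eq:taylor}
 V(\tilde Z)-V(Z)=DV(Z)A+\tfrac12D^2V(Z)A^{\otimes2}+O(|h|^\lambda).
\end{equation}
\end{lemma}

\begin{proof}
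For $\theta\in[0,1]$ put $Z^\theta=(1-\theta)Z+\theta\tilde Z$, so that $[Z^\theta]_{p,\infty}\lesssim1$. By Lemma~\ref{lem:algebra}, the $\tn\cdot_{p,\infty}$-norms of $DV(Z^\theta)$, $D^2V(Z^\theta)$ and $D^3\bar\beta(Z^\theta)$ are bounded uniformly in $\theta$. By Minkowski's inequality, so are those of their averages over $\theta$.

For $F=D^j\bar\beta$ with $j\le2$, the identity $\frac{d}{d\theta}F(Z^\theta)=DF(Z^\theta)A$ holds for pairs, at each $(t,\omega)$. Indeed,
\[
 \tfrac{d}{d\theta}\big(DF(Z^\theta)(Z^\theta)'+F'(Z^\theta)\big)=\big(D^2F(Z^\theta)(Z^\theta)'+DF'(Z^\theta)\big)A+DF(Z^\theta)A',
\]
and the right-hand side is $(DF(Z^\theta)A)'$. Thus $V(\tilde Z)-V(Z)=KA$ with $K=\int_0^1DV(Z^\theta)\,d\theta$. This gives $A=(\tilde\zeta-\zeta)+\I(KA)$, and Lemma~\ref{lem:linear} yields \eqref{eq:lip}.

In the second case $A=O(|h|)$. For $\bar b$ and $\bar\sigma$, the error in \eqref{eq:taylor} is pointwise $\lesssim|A_t|^\lambda$. For $\bar\beta$, Taylor's formula in $\theta$ shows that the error is the pair
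\[
 \Big(\tfrac12\int_0^1(1-\theta)^2D^3\bar\beta(Z^\theta)\,d\theta\Big)A^{\otimes3}=O(|h|^3).\qedhere
\]
\end{proof}

\subsection{Third differences for rough SDEs}

\begin{thm}\label{thm:third}
Let $z,h\in\R^N$ with $|h|\le1$, and put $A_j=Z^{s,z+jh}-Z^{s,z}$ for $j=1,2,3$. Then
\begin{equation}\label{eq:third}
 A_j=O(|h|),\qquad A_j-jA_1=O(|h|^2),\qquad A_3-3A_2+3A_1=O(|h|^\lambda).
\end{equation}
\end{thm}

\begin{proof}
The first bound is \eqref{eq:lip}. Let $Z=Z^{s,z}$, and let $w_1,w_2,w_3$ be fixed numbers with $\sum_jjw_j=0$. The process $Y=\sum_jw_jA_j$ vanishes at time $s$, so \eqref{eq:taylor} gives
\[
 Y=\I(DV(Z)Y)+\I\Big(\tfrac12D^2V(Z)\sum_jw_jA_j^{\otimes2}+O(|h|^\lambda)\Big).
\]
The last integral is $O(|h|^2)$, and so is $Y$ by Lemma~\ref{lem:linear}. This proves the second bound. Now take $w=(3,-3,1)$. By the first two bounds,
\begin{equation}\label{eq:cancel}
 A_3^{\otimes2}-3A_2^{\otimes2}+3A_1^{\otimes2}=\big(A_3^{\otimes2}-(3A_1)^{\otimes2}\big)-3\big(A_2^{\otimes2}-(2A_1)^{\otimes2}\big)=O(|h|^3).
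\end{equation}
The last integral is therefore $O(|h|^\lambda)$, and Lemma~\ref{lem:linear} gives the third bound.
\end{proof}

\section{Well-posedness of the backward rough PDE}\label{sec:RPDE}

We return to \eqref{eq:RPDE}. Let $\beta'_{\mu\nu}$ and $\gamma'_{\mu\nu}$ be the derivatives of $\beta_\mu$ and $\gamma_\mu$ with respect to $W^\nu$, and set
\[
 (\Gamma'_t)_{\mu\nu}f=(\beta'_t)_{\mu\nu}\cdot Df+(\gamma'_t)_{\mu\nu}f,\qquad
 (\Xi_t)_{\mu\nu}=(\Gamma_t)_\mu(\Gamma_t)_\nu-(\Gamma'_t)_{\mu\nu}.
\]

\begin{defn}[{\cite[Definition 4.1]{BFS24}}]\label{def:solution}
A function $u\in C^{0,2}([0,T]\times\R^d)$ is a \emph{regular solution} of \eqref{eq:RPDE} if
\begin{itemize}
\item[i)] $u_T=g$;
\item[ii)] for some $\alpha',\alpha''\in[0,1]$ with $\alpha+\min\{\alpha,\alpha'\}+\alpha''>1$, and all $s\le t$,
\[
 |\Xi_su_s-\Xi_tu_t|_\infty\lesssim|t-s|^{\alpha'},\qquad
 |(\Gamma_s)_\mu u_s-(\Gamma_t)_\mu u_t-(\Xi_t)_{\mu\nu}u_t\,\delta W^\nu_{s,t}|_\infty\lesssim|t-s|^{\alpha'+\alpha''};
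\]
\item[iii)] uniformly as $t-s\downarrow0$,
\[
 \Big|u_s-u_t-\int_s^tL_ru_r\,dr-(\Gamma_t)_\mu u_t\,\delta W^\mu_{s,t}-(\Xi_t)_{\mu\nu}u_t\,\WW^{\mu\nu}_{s,t}\Big|_\infty=o(|t-s|).
\]
\end{itemize}
\end{defn}

\begin{assumptions}\label{ass}
The exponents $\lambda,\kappa,\rho$ satisfy \eqref{eq:exponents}, and
\[
 g\in C^\lambda_b,\qquad b,\sigma,c\in C^0([0,T];C^2_b)\cap\mathcal B([0,T];C^\lambda_b),\qquad
 (\beta,\beta'),(\gamma,\gamma')\in\mathscr D^{2\rho}_WC^\kappa_b .
\]
\end{assumptions}

\begin{thm}\label{thm:main}
Under Assumptions~\ref{ass}, the function $u(s,x)=\E\big(g(X^{s,x}_T)e^{I^{s,x}_T}\big)$ belongs to
\begin{equation}\label{eq:class}
 C^{0,2}_b([0,T]\times\R^d)\cap\mathcal B([0,T];C^\lambda_b)\cap C^\alpha([0,T];C^{\lambda-1}_b)\cap C^{(\lambda-2)\alpha}([0,T];C^2_b)
\end{equation}
and is a regular solution of \eqref{eq:RPDE}. Every regular solution which lies in $\mathcal B([0,T];C^{\lambda'}_b)$ for some $\lambda'>\frac1\alpha$ is equal to $u$.
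\end{thm}

\begin{proof}
Combine Theorems~\ref{thm:existence} and~\ref{thm:uniqueness} below.
\end{proof}

\begin{rmk}
The setting of \cite[Theorem 4.5]{BFS24} is covered. There $\beta$ and $\gamma$ have their own exponents $(\rho_1,\kappa_1)$ and $(\rho_2,\kappa_2)$ in $[0,\alpha]\times[4,5]$, and the minima $\rho=\min_i\rho_i$ and $\kappa=\min_i\kappa_i$ are required to satisfy
\[
 \alpha+\rho+\min\{(\lambda-2)\alpha,(\kappa-4)\alpha,\rho\}>1 .
\]
Since $\rho\le\alpha$, this implies \eqref{eq:exponents}. In that paper $u(s,x)$ is written using a rough SDE on $[0,T-s]$ whose coefficients and rough path are shifted in time by $s$. That expression is $\tilde u(0,x)$, where $\tilde u$ is the solution given by Theorem~\ref{thm:main} for the shifted data. The function $u(s+\cdot,\cdot)$ solves the same shifted problem, so uniqueness gives $\tilde u(0,x)=u(s,x)$.
\end{rmk}

\begin{rmk}\label{rmk:corrections}
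Theorem~\ref{thm:main} departs from the printed statement in two places, and both changes are necessary.

\textit{1.} It is asserted in \cite{BFS24} that $u\in C^\alpha([0,T];C^2_b)$. For $\lambda=3$ this is part of \eqref{eq:class}. For $\lambda<3$ it is false. Take $d=n=1$, $\beta=1$, all other coefficients zero, $W_t=-(T-t)^\alpha$, $\WW=\frac12(\delta W)^2$, and $g(x)=|x|^\lambda$ near $0$. Then $u_t(x)=g(x+(T-t)^\alpha)$, and for $t$ close to $T$
\[
 u_t''(0)-u_T''(0)=\lambda(\lambda-1)(T-t)^{(\lambda-2)\alpha}.
\]
So the exponent $(\lambda-2)\alpha$ in \eqref{eq:class} is optimal.

\textit{2.} Definition~\ref{def:solution} imposes no growth condition. For $\sigma=1$ and all other data zero, Tychonoff's solution of the heat equation, reversed in time, is a nonzero regular solution. Some restriction is therefore needed for uniqueness. The proof in \cite[Theorem 4.12]{BFS24} assumes the same bound in space as we do, and in addition H\"older continuity in time with values in $C^2_b$.
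\end{rmk}

From now on Assumptions~\ref{ass} are in force. They give, directly from the definition of a controlled vector field,
\begin{equation}\label{eq:Gamma}
\begin{gathered}
 |(\Gamma_t-\Gamma_s)f|_1+|(\Gamma'_t-\Gamma'_s)f|_\infty+|(\Xi_t-\Xi_s)f|_\infty\lesssim|t-s|^\eps|f|_2,\\
 \big|\big((\Gamma_t)_\mu-(\Gamma_s)_\mu-(\Gamma'_t)_{\mu\nu}\delta W^\nu_{s,t}\big)f\big|_\infty\lesssim|t-s|^{\alpha+\eps}|f|_2 .
\end{gathered}
\end{equation}
We treat the exponent $I$ as one more coordinate. On $\R^{d+1}\ni(x,y)$ take the coefficients
\[
 \bar b=(b,c),\qquad\bar\sigma=(\sigma,0),\qquad\bar\beta=(\beta,\gamma),\qquad\bar\beta'=(\beta',\gamma'),
\]
which do not depend on $y$ and satisfy \eqref{eq:V}. Then $Z^{s,(x,y)}=(X^{s,x},y+I^{s,x})$. Writing $\hat f(x,y)=e^yf(x)$, we have
\begin{equation}\label{eq:hat}
 \E\hat f(Z^{s,(x,y)}_t)=e^yP_{s,t}f(x),\qquad\text{and}\qquad|P_{s,t}f|_\infty\lesssim|f|_\infty\quad\text{by \eqref{eq:exp}.}
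\end{equation}
The next two propositions are proved in Sections~\ref{sec:regularity} and~\ref{sec:markov}.

\begin{prop}\label{prop:expansions}
Let $|f|_\lambda\le1$, $s\le t$ and $\ell=t-s$. Then
\begin{gather}
 |P_{s,t}f|_\lambda\lesssim1,\qquad|P_{s,t}f-f|_{\lambda-1}\lesssim\ell^\alpha,\qquad|P_{s,t}f-f|_2\lesssim\ell^{(\lambda-2)\alpha},\label{eq:E0}\\
 |P_{s,t}f-f-(\Gamma_t)_\mu f\,\delta W^\mu_{s,t}|_1\lesssim\ell^{\alpha+\eps},\label{eq:E1}\\
 \Big|P_{s,t}f-f-\int_s^tL_rf\,dr-(\Gamma_t)_\mu f\,\delta W^\mu_{s,t}-(\Xi_t)_{\mu\nu}f\,\WW^{\mu\nu}_{s,t}\Big|_\infty\lesssim\ell^{2\alpha+\eps}.\label{eq:E2}
\end{gather}
\end{prop}

\begin{prop}\label{prop:markov}
For $s\le r\le t$ and $f\in C^\lambda_b$ we have $P_{s,t}f=P_{s,r}P_{r,t}f$.
\end{prop}

\begin{thm}[Existence]\label{thm:existence}
The function $u_s=P_{s,T}g$ belongs to \eqref{eq:class} and is a regular solution.
\end{thm}

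\begin{proof}
Clearly $u_T=g$. By \eqref{eq:E0}, $\sup_t|u_t|_\lambda<\infty$, and $u_s=P_{s,t}u_t$ by Proposition~\ref{prop:markov}. We apply Proposition~\ref{prop:expansions} to $f=u_t$.

The bounds \eqref{eq:E0} give \eqref{eq:class}. Condition iii) follows from \eqref{eq:E2}, since $2\alpha+\eps>1$ and $|\int_s^tL_r(u_t-u_r)\,dr|_\infty\lesssim\ell^{1+(\lambda-2)\alpha}$. We check ii) with $\alpha'=\eps$ and $\alpha''=\alpha$. Its first estimate follows from \eqref{eq:Gamma} and $|u_s-u_t|_2\lesssim\ell^\eps$. For the second, write
\[
 (\Gamma_s)_\mu u_s-(\Gamma_t)_\mu u_t=(\Gamma_t)_\mu(u_s-u_t)-(\Gamma_t-\Gamma_s)_\mu u_s .
\]
Up to uniform errors of order $\ell^{\alpha+\eps}$, the first term is $(\Gamma_t)_\mu(\Gamma_t)_\nu u_t\,\delta W^\nu_{s,t}$ by \eqref{eq:E1}, and $(\Gamma_t-\Gamma_s)_\mu u_s$ is $(\Gamma'_t)_{\mu\nu}u_t\,\delta W^\nu_{s,t}$ by \eqref{eq:Gamma} and $|u_s-u_t|_1\lesssim\ell^\alpha$.
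\end{proof}

\begin{thm}[Uniqueness]\label{thm:uniqueness}
If $v$ is a regular solution in $\mathcal B([0,T];C^{\lambda'}_b)$ for some $\lambda'>\frac1\alpha$, then $v_s=P_{s,T}g$ for all $s$.
\end{thm}

\begin{proof}
Replacing $\lambda$ and $\lambda'$ by their minimum, and choosing $\eps$ accordingly, we may assume $\lambda'=\lambda$. By iii), $|v_s-v_t|_\infty\to0$ uniformly as $t-s\to0$. Interpolation with the bound in $C^\lambda_b$ gives the same for $|v_s-v_t|_2$. We may therefore replace $L_rv_r$ by $L_rv_t$ in iii). Comparing with \eqref{eq:E2}, we get
\[
 |v_s-P_{s,t}v_t|_\infty=o(|t-s|)\quad\text{uniformly.}
\]
For a partition $s=t_0<\dots<t_k=T$, Proposition~\ref{prop:markov} gives
\[
 v_s-P_{s,T}g=\sum_{i<k}P_{s,t_i}\big(v_{t_i}-P_{t_i,t_{i+1}}v_{t_{i+1}}\big).
\]
By the bound in \eqref{eq:hat}, the right-hand side tends to zero with the mesh.
\end{proof}

\subsection{The transition operators}\label{sec:regularity}

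Fix $s<t$, $\ell=t-s$ and $f$ with $|f|_\lambda\le1$. Fix also $\chi\in C^\infty_c(\R)$ with $\chi(\tau)=\tau$ for $|\tau|\le T^\alpha$. Write $Z^x=Z^{s,(x,0)}$ and define
\[
 \xi^x=\ell^{-\alpha}\delta Z^x_{s,t},\qquad G(x,\tau,\xi)=\hat f\big((x,0)+\chi(\tau)\xi\big),\qquad\psi(x,\tau)=\E\,G(x,\tau,\xi^x).
\]
Then $\psi(\cdot,0)=f$ and $\psi(\cdot,\ell^\alpha)=P_{s,t}f$.

\begin{lemma}\label{lem:psi}
The norm of $\psi$ in $C^\lambda_b(\R^{d+1})$ is bounded uniformly in $s$, $t$ and $f$.
\end{lemma}

\begin{proof}
On the convex set $\{|\xi|\le R\}$, the $C^\lambda_b$-norm of $G$ is $\lesssim e^{CR}$. In particular $|\psi|_\infty\lesssim1$ by \eqref{eq:exp}.

Let $k=(h,h_0)\in\R^d\times\R$ with $|k|\le1$, and put $U_j=(x+jh,\tau+jh_0,\xi^{x+jh})$ for $j=0,\dots,3$. If $A_j=Z^{x+jh}-Z^x$, then
\[
 a_j:=U_j-U_0=\big(jh,\ jh_0,\ \ell^{-\alpha}\delta(A_j)_{s,t}\big).
\]
The first two entries are linear in $j$, and $\|\ell^{-\alpha}\delta Y_{s,t}\|_p\le\tn Y_p$ for every controlled process $Y$. Hence Theorem~\ref{thm:third} and the identity in \eqref{eq:cancel} give, for every $p$ and with $w=(3,-3,1)$,
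\[
 \|a_j\|_p\lesssim|k|,\qquad\|a_j-ja_1\|_p\lesssim|k|^2,\qquad
 \Big\|\sum_jw_ja_j\Big\|_p\lesssim|k|^\lambda,\qquad\Big\|\sum_jw_ja_j^{\otimes2}\Big\|_p\lesssim|k|^3 .
\]
Let $R=\max_j|\xi^{x+jh}|$. By \eqref{eq:exp}, $e^{CR}$ has bounded moments of all orders. Since $|G(U_1)-G(U_0)|\lesssim e^{CR}|a_1|$, the function $\psi$ is continuous. Expanding $G$ to second order at $U_0$,
\[
 \Big|\sum_jw_j\big(G(U_j)-G(U_0)\big)\Big|\lesssim e^{CR}\Big(\Big|\sum_jw_ja_j\Big|+\Big|\sum_jw_ja_j^{\otimes2}\Big|+\sum_j|a_j|^\lambda\Big).
\]
The sum on the left has expectation $\Delta^3_k\psi(x,\tau)$. So $|\Delta^3_k\psi|_\infty\lesssim|k|^\lambda$ by Cauchy--Schwarz, and Proposition~\ref{prop:zygmund} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansions}]
The case $s=t$ is trivial, so let $s<t$. Lemma~\ref{lem:psi} gives \eqref{eq:E0} at once: $\psi$ is bounded in $C^\lambda_b$, $\partial_\tau\psi$ is bounded in $C^{\lambda-1}_b$, and $D^2_x\psi$ is $(\lambda-2)$-H\"older in $\tau$.

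Write $z=(x,0)$ and $\delta Z=\delta Z^x_{s,t}$. By \eqref{eq:exp} we may differentiate in $\tau$ under the expectation:
\[
 \ell^\alpha\partial_\tau\psi(x,0)=D\hat f(z)\,\E\delta Z,\qquad\ell^{2\alpha}\partial^2_\tau\psi(x,0)=D^2\hat f(z)\,\E(\delta Z^{\otimes2}).
\]
Apply Taylor's formula on $[0,\ell^\alpha]$, to first order for $\psi$ and $D_x\psi$, and to second order for $\psi$. With norms taken in $x$, this yields
\begin{gather}
 |P_{s,t}f-f-D\hat f(z)\,\E\delta Z|_1\lesssim\ell^{(\lambda-1)\alpha}\lesssim\ell^{\alpha+\eps},\label{eq:T1}\\
 |P_{s,t}f-f-D\hat f(z)\,\E\delta Z-\tfrac12D^2\hat f(z)\,\E(\delta Z^{\otimes2})|_\infty\lesssim\ell^{\lambda\alpha}\lesssim\ell^{2\alpha+\eps}.\label{eq:T2}
\end{gather}
It remains to compute two moments of $\delta Z$. Below, $\bar\beta$, $\bar\beta'$ and $D\bar\beta$ are evaluated at $(s,z)$, and $\delta W$, $\WW$ at $(s,t)$.

\textit{First order.} We have $\E\delta Z=\bar\beta_\mu\delta W^\mu+\E R^{Z^x}_{s,t}$. By Theorem~\ref{thm:FHL} and \eqref{eq:lip}, the function $x\mapsto\E R^{Z^x}_{s,t}$ has $|\cdot|_1$-norm $\lesssim\ell^{\alpha+\eps}$. Also $D\hat f(z)\bar\beta_\mu=(\Gamma_s)_\mu f(x)$. So \eqref{eq:T1} gives \eqref{eq:E1} with $\Gamma_s$ in place of $\Gamma_t$, and \eqref{eq:Gamma} allows us to exchange the two.

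\textit{Second order.} Apply Proposition~\ref{prop:integral} to $\bar\beta(Z^x)$, and freeze the arguments of $\bar b$ and $\bar\sigma$ at $z$. Freezing costs $O(\ell^{1+\alpha})$ for the drift, and a centred term of order $\ell^{1/2+\alpha}$ in $L^2$ for the It\^o integral. Thus
\[
 \delta Z=\int_s^t\bar b_r(z)\,dr+\int_s^t\bar\sigma_r(z)\,dB_r+\bar\beta_\mu\delta W^\mu+(D\bar\beta_\nu\bar\beta_\mu+\bar\beta'_{\nu\mu})\WW^{\mu\nu}+Z^\natural,
\]
with $\|Z^\natural\|_2\lesssim\ell^{2\alpha}$ and $|\E Z^\natural|\lesssim\ell^{2\alpha+\eps}$. The second and third terms are of order $\ell^\alpha$ in $L^2$ and all others are of order $\ell^{2\alpha}$. Therefore
\begin{align*}
 \E\delta Z&=\int_s^t\bar b_r(z)\,dr+\bar\beta_\mu\delta W^\mu+(D\bar\beta_\nu\bar\beta_\mu+\bar\beta'_{\nu\mu})\WW^{\mu\nu}+O(\ell^{2\alpha+\eps}),\\
 \E(\delta Z^{\otimes2})&=\int_s^t(\bar\sigma_r\bar\sigma_r^\top)(z)\,dr+(\bar\beta_\mu\otimes\bar\beta_\nu)(\WW^{\mu\nu}+\WW^{\nu\mu})+O(\ell^{3\alpha}),
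\end{align*}
where we used \eqref{eq:geometric}. Insert these in \eqref{eq:T2}. The $dr$-terms add up to $\int_s^tL_rf(x)\,dr$. Since differentiating $\hat f$ along the vector field $\bar\beta_\mu$ gives $e^y(\Gamma_s)_\mu f$, we have
\[
 (\Gamma_s)_\mu(\Gamma_s)_\nu f(x)=D\hat f(z)\,D\bar\beta_\nu\bar\beta_\mu+D^2\hat f(z)(\bar\beta_\mu\otimes\bar\beta_\nu).
\]
We obtain, uniformly in $x$,
\[
 P_{s,t}f=f+\int_s^tL_rf\,dr+(\Gamma_s)_\mu f\,\delta W^\mu+\big((\Gamma_s)_\mu(\Gamma_s)_\nu+(\Gamma'_s)_{\nu\mu}\big)f\,\WW^{\mu\nu}+O(\ell^{2\alpha+\eps}).
\]
Finally we move the operators from time $s$ to time $t$ by \eqref{eq:Gamma}. Up to $O(\ell^{2\alpha+\eps})$, this adds the term
\[
 -(\Gamma'_t)_{\mu\nu}f\,\delta W^\nu\delta W^\mu=-\big((\Gamma'_t)_{\mu\nu}+(\Gamma'_t)_{\nu\mu}\big)f\,\WW^{\mu\nu}.
\]
The coefficient of $\WW^{\mu\nu}$ becomes $(\Xi_t)_{\mu\nu}f$, which proves \eqref{eq:E2}.
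\end{proof}

\subsection{The Markov property}\label{sec:markov}

\begin{proof}[Proof of Proposition~\ref{prop:markov}]
Let $\{\mathcal G_t\}_{t\ge r}$ be the completed filtration of the increments of $B$ after time $r$. On integrable $\mathcal G_T$-measurable variables, conditioning on $\mathcal G_t$ and on $\F_t$ agree. So for deterministic $z$, the solution started from $(r,z)$ in the filtration $\{\mathcal G_t\}$ is also a solution in $\{\F_t\}$. By uniqueness it is $Z^{r,z}$, which is therefore independent of $\F_r$.

Let $\zeta$ be $\F_r$-measurable with finitely many values. All three integrals commute with multiplication by $\mathbf 1_{\{\zeta=z\}}$, so uniqueness gives $Z^{r,\zeta}=\sum_z\mathbf 1_{\{\zeta=z\}}Z^{r,z}$. By independence and \eqref{eq:hat},
\begin{equation}\label{eq:markov}
 \E\hat f(Z^{r,\zeta}_t)=\E\,\widehat{P_{r,t}f}(\zeta).
\end{equation}
Now let $\zeta=Z^{s,(x,0)}_r$, so that $Z^{r,\zeta}_t=Z^{s,(x,0)}_t$ by uniqueness. Choose finitely valued $\F_r$-measurable $\zeta_k\to\zeta$ with $|\zeta_k|\le|\zeta|$. By \eqref{eq:lip}, $Z^{r,\zeta_k}_t\to Z^{r,\zeta}_t$ in $L^2$. The functions $f$ and $P_{r,t}f$ are bounded and continuous, and by \eqref{eq:exp} the random variables on both sides of \eqref{eq:markov} for $\zeta_k$ are bounded in $L^2$. Hence \eqref{eq:markov} passes to the limit, where it reads $P_{s,t}f(x)=P_{s,r}P_{r,t}f(x)$.
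\end{proof}

\end{document}
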